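# The false discovery rate of adaptive filtering in replicability analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replicability analysis looks for the features, among $m$ candidates, that carry a signal in at least $r$ out of $n$ studies. The AdaFilter procedure of Wang, Gui, Su, Sabatti and Owen gains power by estimating from the data how many features need a multiplicity correction. Under independence, its false discovery rate (FDR) at nominal level $\alpha$ was known to be at most $\alpha(1+1/2+\dots+1/m)$, and simulations suggested that the harmonic factor could be dropped. We settle this question. First, under independence the factor can be replaced by a constant, smaller than $2$ for $\alpha\le0.05$, and by $1+O(\alpha)$ for fixed $r$ if the alternatives have decreasing densities. It can be dropped when $r=n$ and the null $p$-values are uniform, but in general not when $r<n$. We also give a plug-in variant whose FDR is at most $\alpha$ for all $r$ and all alternatives. Second, if the $p$-values within a study may be dependent, the worst-case inflation is of order $\log m$, and positive dependence suffices to produce it.

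## 1 Introduction

### 1.1 Replicability and adaptive filtering

Suppose that the same $m$ features, genes for instance, are examined in $n$ independent studies. A feature is *replicated* if it has an effect in at least $r$ of them. The opposite statement is the *partial conjunction* null hypothesis of Benjamini and Heller (2008). One can combine the $n$ $p$-values of each feature and then apply the procedure of Benjamini and Hochberg (1995). This is usually very conservative: the combined $p$-value is calibrated for a feature with $r-1$ strong effects, whereas most features have none.

Several remedies exist (see the survey of Bogomolov and Heller, 2023):

- *Fixed filters* discard features according to a rule chosen in advance, or according to a separate group of studies (Dickhaus et al., 2021; Tran and Leung, 2025).
- *Methods for special cases* treat two studies (Bogomolov and Heller, 2018) or $r=n$ (Deng et al., 2024).
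- *Adaptive filtering* lets the data choose a single threshold, used both to filter and to reject. This is the AdaFilter procedure of Wang et al. (2022). It applies to every $r$ and has no tuning parameter.

For independent $p$-values, Wang et al. (2022) bound the FDR of AdaFilter by $\alpha\sum_{i\le m}1/i$. With $\alpha=0.05$ and $m=20\,000$, this is $0.52$. They attribute the harmonic factor to their proof, find it unnecessary in simulations, and remove it asymptotically under additional assumptions. To our knowledge, it has remained open whether the factor is needed in finite samples.

### 1.2 Overview of the results

We prove the following.

1. Under independence, the FDR of AdaFilter is bounded by a constant multiple of $\alpha$, uniformly in $m$, $n$ and $r$. At $\alpha=0.05$ the bound is $0.098$. It improves to $0.054$ for $r=2$ when the alternatives have decreasing densities.
2. For uniform null $p$-values, the uncorrected procedure is valid at every level if and only if $r=n$.
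3. A plug-in variant is valid at the nominal level under independence, with no condition on the alternatives.
4. Under arbitrary dependence within studies, a correction of order $\log m$ is sufficient. It is already necessary under positive dependence.

Our method comes from the analysis of adaptive step-up procedures by Blanchard and Roquain (2009), which builds on Benjamini et al. (2006). Self-consistency bounds the weight of each false discovery, and the data-dependent threshold is decoupled from a hypothesis by setting its $p$-value to zero. We follow this with a second replacement, which moves the hypothesis above $\alpha$.

Section 2 introduces the model and the two replacements. Sections 3 and 4 treat independence and dependence, and Section 5 concludes. The proofs are in Section 6, and the probabilistic lemmas they use are in Section 7.

## 2 Preliminaries

### 2.1 Partial conjunction framework

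We observe $p$-values $p_{ji}$ for features (rows) $j\le m$ and studies $i\le n$. Each entry is either *null* or *non-null*. A null entry satisfies $\mathbb P(p_{ji}\le t)\le t$ for all $t\ge0$. A non-null entry may have any distribution.

Fix $2\le r\le n$ and $\alpha\in(0,1)$, and put $k=n-r+1$. A row is *null* if it has at most $r-1$ non-null entries, that is, at least $k$ null entries. Let $\mathcal H_0$ be the set of null rows. A procedure with rejection set $\mathcal R$ has
$$\mathrm{FDR}=\mathbb E\left[\frac{|\mathcal R\cap\mathcal H_0|}{|\mathcal R|\vee1}\right].$$
*Independence* means that all $mn$ entries are independent.

Write $p_{j(1)}\le\dots\le p_{j(n)}$ for the ordered entries of row $j$, and define
$$F_j=k\,p_{j(r-1)},\qquad S_j=k\,p_{j(r)},$$
$$M(\gamma)=\#\{j:F_j<\gamma\},\qquad R(\gamma)=\#\{j:S_j<\gamma\}.$$
Thus $S_j$ is the Bonferroni $p$-value of row $j$, and $F_j$ is its filtering statistic.

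**Definition 2.1 (AdaFilter, FDR version; Wang et al., 2022).** The procedure rejects $\mathcal R=\{j:S_j<\hat\gamma\}$, where
$$\hat\gamma=\max\{\gamma\in[0,\alpha]:\ \gamma M(\gamma)\le\alpha\,(R(\gamma)\vee1)\}.$$

This maximum and the similar ones below are attained, because the counting functions are left-continuous and $\gamma=0$ satisfies the constraint.

### 2.2 Self-consistency and two replacements

AdaFilter is self-consistent in the sense of Blanchard and Roquain (2008): every rejected row satisfies $S_j\le\alpha|\mathcal R|/M(\hat\gamma)$. It resembles a plug-in procedure in which $M(\gamma)$ estimates the effective number of nulls. However, the plug-in theorem in Blanchard and Roquain (2009) does not apply. The estimator depends on the threshold, and it is monotone in the $p$-values in the wrong direction.

Replacement by zero is still available. Let $M_{-j}$ and $R_{-j}$ be the counts without row $j$, and put
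$$\gamma_j=\max\{\gamma\in[0,\alpha]:\ \gamma\,(M_{-j}(\gamma)+1)\le\alpha\,(R_{-j}(\gamma)+1)\},\tag{1}$$
$$R_j=R_{-j}(\gamma_j)+1,\qquad s_j(\gamma)=\mathbb P(S_j<\gamma).$$

**Lemma 2.2.** *Under independence, AdaFilter satisfies*
$$\mathrm{FDR}=\sum_{j\in\mathcal H_0}\mathbb E\left[\frac{s_j(\gamma_j)}{R_j}\right].\tag{2}$$

The obstacle to summing (2) is that the thresholds $\gamma_j$ differ from row to row. They do coincide among rows that pass the filter and have $S_j\ge\alpha$. This gives the second replacement.

**Proposition 2.3.** *Assume independence. Suppose that, for a constant $\kappa$,*
$$s_j(\gamma)\le\kappa\,\gamma\,\mathbb P(F_j<\gamma,\ S_j\ge\alpha)\qquad\text{for all }j\in\mathcal H_0,\ \gamma\in[0,\alpha].$$
*Then AdaFilter has $\mathrm{FDR}\le\kappa\alpha$.*

**Remark 2.4.** Identities like (2) are standard for step-up procedures (Ferreira and Zwinderman, 2006). Trading a small $p$-value for a large one underlies Storey's estimator (Storey et al., 2004) and the bounds of Döhler et al. (2018). Blanchard and Roquain (2009) recommend the cut-off $\alpha$ for Storey's estimator, for a different reason.

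## 3 Adaptive filtering under independence

### 3.1 Bounds that do not depend on the number of features

Our first result needs no assumption beyond independence.

**Theorem 3.1.** *Under independence, AdaFilter satisfies*
$$\mathrm{FDR}\le\frac{\alpha}{1-\alpha}\left(1+\frac{\pi^2}{12}+\frac\alpha2\right).$$
*In particular, $\mathrm{FDR}\le1.95\,\alpha$ when $\alpha\le0.05$.*

Hence a target level of at most $0.1$ is guaranteed by running AdaFilter at half that level.

The constant is close to one under a common shape condition. Call a non-null entry *regular* if $t\mapsto\mathbb P(p_{ji}<t)/t$ is non-increasing on $(0,1]$. This holds if the entry has a non-increasing density, as for one-sided and two-sided Gaussian tests.

**Theorem 3.2.** *Assume independence, and suppose that all non-null entries are regular. Then AdaFilter satisfies*
$$\mathrm{FDR}\le\frac{\alpha\,(1+\alpha/2)^{r-1}}{1-\alpha}.$$

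At $\alpha=0.05$, the bound is $0.054$ for $r=2$ and $0.056$ for $r=3$, whatever $m$ and $n$ are.

### 3.2 Control at the nominal level

We next ask whether any correction is needed at all.

**Theorem 3.3.** *Assume independence and $r=n$. Then AdaFilter has $\mathrm{FDR}\le\alpha/(1-\alpha)$. If the null entries are uniform, then $\mathrm{FDR}\le\alpha$.*

The last bound is attained. If every row consists of $n-1$ zeros and one uniform entry, AdaFilter is the Benjamini–Hochberg procedure under the global null.

**Theorem 3.4.** *Let $2\le r<n$. For every sufficiently small $\alpha$, there is a model with independent entries and uniform null entries in which AdaFilter has $\mathrm{FDR}>1.002\,\alpha$.*

The difference between the two cases has a simple source. When $r<n$, a row can be selected because *two* of its null entries are small. One small null entry then has opposite effects at different thresholds. At low thresholds it increases $M$, which makes rejections harder. At higher thresholds it increases $R$, which makes them easier. The counterexample makes both effects decisive on the same event.

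**Remark 3.5.** Theorems 3.1 and 3.4 resemble results of Barber and Samworth (2025), who show that the Benjamini–Hochberg procedure loses a constant factor on independent compound $p$-values. Their calibration is deterministic, whereas $M(\gamma)$ is computed from the data being tested. The proof of Theorem 3.3 uses exchangeability of the null $p$-values, which also plays a role in the two-study analysis of Bogomolov and Heller (2018).

### 3.3 A plug-in procedure valid for all alternatives

Proposition 2.3 suggests counting only the rows with $S_j\ge\alpha$. Put
$$M^\circ(\gamma)=\#\{j:F_j<\gamma,\ S_j\ge\alpha\}.$$
Choose $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=\alpha$. Let $\gamma^\circ$ be the largest $\gamma\in[0,\alpha]$ satisfying both
$$\gamma\,(1+M^\circ(\gamma))\le(1-\alpha)\,\alpha_1R(\gamma),\qquad
\gamma^2(1+M^\circ(\alpha))\le2(1-\alpha)\,\alpha_2R(\gamma).\tag{3}$$

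**Theorem 3.6.** *Under independence, the procedure that rejects $\{j:S_j<\gamma^\circ\}$ has $\mathrm{FDR}\le\alpha$.*

The second constraint pays for the effect exploited in Theorem 3.4. To compare with AdaFilter, take $\alpha_2=\alpha^2$. Suppose that AdaFilter at level $\alpha(1-\alpha)^2$ makes a rejection, and let $\gamma$ be its threshold. Since $1+M^\circ(\gamma)\le M(\gamma)$, this $\gamma$ satisfies the first constraint in (3). It satisfies the second as soon as
$$\frac{1+M^\circ(\alpha)}{\alpha}\le2\,\frac{1+M^\circ(\gamma)}{\gamma}.$$
This is a weak form of concavity that can be checked on the data. When it holds, the new procedure makes all the rejections of AdaFilter at level $\alpha(1-\alpha)^2$.

## 4 Adaptive filtering under dependence within studies

In applications the studies are often independent while the features are not. Here a logarithmic factor is unavoidable.

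**Theorem 4.1.** *Suppose that the $n$ columns are independent, with arbitrary dependence inside each column.*

*(i) AdaFilter satisfies $\mathrm{FDR}\le2\,(n/k)\,\alpha\,(1+\log m)$.*

*(ii) If $m=2^G-1$ for an integer $G\ge1$, there is such a model with*
$$\mathrm{FDR}\ge1-(m+1)^{-2\alpha/3}.$$
*In this model, each column is either deterministic or made of independent blocks of identical uniform entries.*

For fixed $n$ and $r$, the supremum of $\mathrm{FDR}/\alpha$ over levels and models is therefore of order $\log m$. At any fixed level, the worst-case FDR tends to one as $m$ grows.

**Remark 4.2.** The columns in (ii) are positively regression dependent in the sense of Benjamini and Yekutieli (2001). So the condition that protects the Benjamini–Hochberg procedure does not protect AdaFilter. This does not conflict with the asymptotic results of Wang et al. (2022), which assume weak dependence.

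## 5 Conclusion and discussion

Under independence, the harmonic factor in the FDR bound for AdaFilter can be replaced by a constant. For $r<n$ that constant cannot be one. Under dependence within studies, a logarithmic factor is both necessary and sufficient.

We have not found the best constant. For $r<n$ and $\alpha\to0$, it lies between $1.002$ and $1+\pi^2/12<1.83$. The counterexample needs a very small level and degenerate alternatives. It does not show that AdaFilter can exceed the level $0.05$, or that it can exceed its level for regular alternatives. In the latter case, Theorem 3.2 limits any excess to $O(\alpha^2)$ for fixed $r$.

## 6 Proofs of the results

### 6.1 Proofs for Section 2

**Proof of Lemma 2.2.** For $\gamma>S_j$ we have $M(\gamma)=M_{-j}(\gamma)+1$ and $R(\gamma)=R_{-j}(\gamma)+1$. The constraints defining $\hat\gamma$ and $\gamma_j$ therefore agree on $(S_j,\alpha]$. Hence row $j$ is rejected if and only if $S_j<\gamma_j$, and in that case $\hat\gamma=\gamma_j$ and $|\mathcal R|=R_j$. Since $(\gamma_j,R_j)$ is independent of row $j$, (2) follows. ∎

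**Proof of Proposition 2.3.** By (2) and independence,
$$\mathrm{FDR}\le\kappa\,\mathbb E\sum_{j\in\mathcal H_0}\frac{\gamma_j}{R_j}\mathbf 1\{F_j<\gamma_j,\ S_j\ge\alpha\}.$$
Define
$$\gamma'=\max\{\gamma\in[0,\alpha]:\ \gamma M(\gamma)\le\alpha(R(\gamma)+1)\}.\tag{4}$$
If $F_j<\gamma_j$ and $S_j\ge\alpha$, then $M_{-j}+1=M$ and $R_{-j}=R$ on $[\gamma_j,\alpha]$. The constraints in (1) and (4) agree there, so $\gamma_j=\gamma'$ and $R_j=R(\gamma')+1$. At most $M(\gamma')$ rows contribute. The sum is thus at most $\gamma'M(\gamma')/(R(\gamma')+1)\le\alpha$. ∎

### 6.2 Proofs for Section 3

**Proof of Theorem 3.1.** For each $j\in\mathcal H_0$, fix a set $V_j$ of $k$ null entries of row $j$. Condition on all other entries of the array; probabilities in this proof are conditional on them. The rows remain independent, so (2) applies. Put
$$w_j=k\max_{i\notin V_j}p_{ji}.$$
This is now a constant, and $F_j\ge w_j$ fails only if an entry of $V_j$ is below $w_j/k$. Always $F_j\le w_j$.

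*Step 1: bounds on $s_j$.* The event $S_j<\gamma$ requires an entry of $V_j$ below $\gamma/k$, so $s_j(\gamma)\le\gamma$.

Now let $\gamma\le w_j$. Then at most $r-2$ entries outside $V_j$ are below $\gamma/k$. Hence, for some $d\ge2$, the events $S_j<\gamma$ and $F_j<\gamma$ say that at least $d$ and at least $d-1$ entries of $V_j$, respectively, are below $\gamma/k$. Put $G_j(\gamma)=\mathbb P(F_j<\gamma\wedge w_j)$. Lemma 7.1 gives
$$s_j(\gamma)\le\tfrac12\,\gamma\,G_j(\gamma)\qquad(\gamma\le w_j).\tag{5}$$
The event $F_j<\gamma\wedge w_j$ also requires an entry of $V_j$ below $\gamma/k$. Thus $G_j(\gamma)\le\alpha$ for all $\gamma\le\alpha$.

*Step 2: reduction to two thresholds.* Let $A_j$ be the event that all entries of $V_j$ are at least $\alpha/k$. It has probability at least $1-\alpha$ and is independent of $(\gamma_j,R_j)$. Therefore
$$(1-\alpha)\,\mathrm{FDR}\le\mathbb E\sum_{j\in\mathcal H_0}\mathbf 1_{A_j}\frac{s_j(\gamma_j)}{R_j}.\tag{6}$$
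Let $\gamma'$ be as in (4), and let
$$\gamma''=\max\{\gamma\in[0,\alpha]:\ \gamma(M(\gamma)+1)\le\alpha(R(\gamma)+1)\}.$$
Then $\gamma''\le\gamma'$. On $A_j$, for all $\gamma\le\alpha$,
$$R_{-j}(\gamma)=R(\gamma),\qquad M_{-j}(\gamma)+1=M(\gamma)+\mathbf 1\{\gamma\le w_j\}.$$
So on $A_j$ we have $\gamma_j\le\gamma'$. More precisely, $\gamma_j=\gamma'$ if $w_j<\gamma'$, and $\gamma_j=\gamma''$ if $w_j\ge\gamma'$.

*Step 3: summation.* Rows with $w_j<\gamma'$ have $F_j<\gamma'$. Their total contribution to the sum in (6) is at most $\gamma'M(\gamma')/(R(\gamma')+1)\le\alpha$.

For the other rows, put
$$\Lambda(\gamma)=\sum_{j\in\mathcal H_0}G_j(\gamma),\qquad N(\gamma)=\#\{j\in\mathcal H_0:F_j<\gamma\wedge w_j\}\le M(\gamma).$$
By (5) and the definition of $\gamma''$, their total contribution is at most
$$\frac{\gamma''\Lambda(\gamma'')}{2(R(\gamma'')+1)}\le\frac\alpha2\,\frac{\Lambda(\gamma'')}{M(\gamma'')+1}\le\frac\alpha2\sup_{\gamma\le\alpha}\frac{\Lambda(\gamma)}{1+N(\gamma)}.$$
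Apply Lemma 7.3 with $Y_j=F_j$ if $F_j<w_j$, and $Y_j=\infty$ otherwise. The supremum has expectation at most $\pi^2/6+\alpha$, and (6) gives the result. ∎

**Proof of Theorem 3.2.** Combine Proposition 2.3 with Lemma 7.2(b). ∎

**Proof of Theorem 3.3.** Here $k=1$. The first claim follows from Proposition 2.3 and Lemma 7.2(a).

For the second, choose a uniform entry $U_j$ in each null row and condition on all other entries. Let $w_j$ be the largest other entry of row $j$. For $\gamma>w_j$ we have $F_j<\gamma$, and $S_j<\gamma$ if and only if $U_j<\gamma$. Also $s_j(\gamma)=\gamma\mathbf 1\{w_j<\gamma\}$.

Number the null rows so that $w_1\le\dots\le w_{m_0}$. Put $w_{m_0+1}=\infty$ and $I_l=(w_l,w_{l+1}]$. If $\gamma_j\in I_l$ and $j\le l$, then $M_{-j}(\gamma_j)+1\ge l$, so (1) gives $\gamma_j/R_j\le\alpha/l$. By (2),
$$\mathrm{FDR}\le\alpha\sum_{l=1}^{m_0}\frac1l\sum_{j=1}^l\mathbb P(\gamma_j\in I_l).$$

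The event $\gamma_j\in I_l$ depends only on the restriction of $(M_{-j},R_{-j})$ to $\gamma>w_l$. For $j\le l$, exchanging $U_1$ and $U_j$ turns this restriction into that of $(M_{-1},R_{-1})$. Hence $\mathbb P(\gamma_j\in I_l)=\mathbb P(\gamma_1\in I_l)$, and
$$\mathrm{FDR}\le\alpha\sum_l\mathbb P(\gamma_1\in I_l)\le\alpha.\qquad∎$$

**Proof of Theorem 3.4.** Here $k\ge2$. Fix integers $\ell,K\ge2$. All limits are taken as $\alpha\to0$.

*Step 1: the model.* Put
$$g=\alpha/\ell,\qquad w=g(1+\alpha),\qquad g_+=g(1+\sqrt\alpha),$$
$$m_A=(\ell-1)(K-1),\qquad m_C=\lfloor\ell/g\rfloor.$$
Let $B$ be the least integer with $w(m_A+m_C+B)<\alpha(B+\ell+1)$, and let $m=m_A+m_C+B$. Then
$$\alpha(B+\ell)<wm<\alpha(B+\ell+1),\qquad \alpha B\to\frac{\ell^2}{\ell-1}.\tag{7}$$

A null row *with parameter $v$* has $r-2$ entries equal to $0$, one entry equal to $v/k$, and $k$ independent uniform entries. Let $T_1\le T_2$ be $k$ times its two smallest uniform entries. Then
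$$F=\min(v,T_1),\qquad S=\min\{\max(v,T_1),T_2\}.$$
The array consists of:

- $m_A$ null rows with parameter $g$ (type A);
- $m_C$ null rows with parameter $w$ (type C);
- $K-1$ non-null rows with all entries equal to $g/k$;
- $B-K+1$ non-null rows with all entries equal to $w/k$.

With $\delta=(k-1)/(2k)\ge1/4$, we have $\mathbb P(T_1<g)\sim g$ and $\mathbb P(T_2<g)\sim\delta g^2$.

*Step 2: a typical event.* Fix a null row $j$. Let $N$ be the number of other type C rows with $T_1<g$. It converges in law to a Poisson variable $\Pi$ with mean $\ell$. With probability tending to one, the null rows other than $j$ satisfy the following:

- no type A row has $T_1<2g$;
- no type C row has $T_2<2g$ or $T_1\in[g,g_+]$;
- at most $\alpha^{-1/4}$ of them have $T_1<\alpha$.

Indeed, these fail with probabilities at most $2gm_A$, $m_C(2g^2+g\sqrt\alpha)$ and $(m_A+m_C)\alpha^{5/4}$, respectively. On this event, the counts in (1) are as follows.

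| $\gamma$ | $M_{-j}(\gamma)+1$ | $R_{-j}(\gamma)+1$ |
|---|---|---|
| $\gamma=g$ | $N+1$ | $1$ |
| $g<\gamma\le w$ | $\ell(K-1)+N+\mathbf 1\{j\text{ has type C}\}$ | $K$ |
| $w<\gamma\le g_+$ | $m$ | $B+N+1$ |
| $g_+<\gamma\le\alpha$ | $m$ | at most $B+\alpha^{-1/4}+1$ |

*Step 3: three contributions to (2).* Suppose first that $N\ge\ell$. By (7), values slightly above $w$ satisfy the constraint in (1). So $\gamma_j>w$, $s_j(\gamma_j)\ge\mathbb P(T_1<g)$ and $R_j\sim B$. In this case the type C rows contribute to $\mathrm{FDR}/\alpha$ at least
$$\frac{m_C\,g}{\alpha B}\,\mathbb P(\Pi\ge\ell)-o(1)=\Big(1-\frac1\ell\Big)\mathbb P(\Pi\ge\ell)-o(1).$$

Suppose next that $N\le\ell-1$. Then, for small $\alpha$, no $\gamma>w$ satisfies the constraint. For $\gamma\le g_+$ this follows from (7). For $\gamma>g_+$ it follows because $\gamma m>(g_+/w)\,\alpha B$ and $(g_+/w-1)B$ is of order $\alpha^{-1/2}$. We use two subcases.

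(a) Let $j$ have type A. For small $\alpha$ we have $w(\ell K-1)\le\alpha K$. Hence $\gamma_j=w$, $R_j=K$ and $s_j(\gamma_j)\ge\mathbb P(T_1<g)$. These rows contribute at least
$$\frac{m_A\,g}{\alpha K}\,\mathbb P(\Pi\le\ell-1)-o(1)=\Big(1-\frac1\ell\Big)\Big(1-\frac1K\Big)\mathbb P(\Pi\le\ell-1)-o(1).$$

(b) Let $j$ have type C, and let $N=\ell-1$. The constraint fails on $(g,w]$, since $\gamma\ell K>\alpha K$ there. It holds at $g$, since $g\ell=\alpha$. Hence $\gamma_j=g$, $R_j=1$ and $s_j(\gamma_j)=\mathbb P(T_2<g)$. These rows contribute at least
$$\frac{m_C\,\delta g^2}{\alpha}\,\mathbb P(\Pi=\ell-1)-o(1)=\delta\,\mathbb P(\Pi=\ell-1)-o(1).$$

*Step 4: conclusion.* The three contributions concern disjoint cases, so
$$\liminf_{\alpha\to0}\frac{\mathrm{FDR}}\alpha\ge\Big(1-\frac1\ell\Big)\Big(1-\frac1K\Big)+\frac14\,\mathbb P(\Pi=\ell-1).$$
By Stirling's bound,
$$\mathbb P(\Pi=\ell-1)=\frac{e^{-\ell}\ell^\ell}{\ell!}\ge\frac{e^{-1/(12\ell)}}{\sqrt{2\pi\ell}}.$$
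For $\ell=400$ and $K=10^4$, the lower limit is at least $0.9974+0.0049>1.002$. ∎

**Proof of Theorem 3.6.** Define $\gamma_j^\circ$ by (3), with $M^\circ$ replaced by $M^\circ_{-j}$ and $R$ replaced by $R_{-j}+1$. Put $R_j^\circ=R_{-j}(\gamma_j^\circ)+1$. These constraints agree with (3) on $(S_j,\alpha]$. As in Lemma 2.2, it follows that (2) holds with $\gamma_j^\circ$ and $R_j^\circ$. By Lemma 7.2(a) and independence,
$$(1-\alpha)\,\mathrm{FDR}\le\mathbb E\sum_j\frac{\gamma_j^\circ}{R_j^\circ}\mathbf 1\{F_j<\gamma_j^\circ,\ S_j\ge\alpha\}+\mathbb E\sum_j\frac{(\gamma_j^\circ)^2}{2R_j^\circ}\mathbf 1\{F_j<\alpha\le S_j\}.$$

For a row counted in the first sum, $1+M^\circ_{-j}=M^\circ$ and $R_{-j}=R$ on $[\gamma_j^\circ,\alpha]$. Hence $\gamma_j^\circ=\gamma^*$, where $\gamma^*$ is defined by (3) with $1+M^\circ$ replaced by $M^\circ$ and $R$ replaced by $R+1$. The first sum is therefore at most
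$$\frac{\gamma^*M^\circ(\gamma^*)}{R(\gamma^*)+1}\le(1-\alpha)\alpha_1.$$

The second sum counts $M^\circ(\alpha)$ rows. By the second constraint, each term is at most
$$\frac{(1-\alpha)\alpha_2}{1+M^\circ_{-j}(\alpha)}=\frac{(1-\alpha)\alpha_2}{M^\circ(\alpha)}.$$
Thus $\mathrm{FDR}\le\alpha_1+\alpha_2=\alpha$. ∎

### 6.3 Proofs for Section 4

**Proof of Theorem 4.1(i).** Put $\lambda=\alpha/k$. Let $b_{ji}$ be the $(r-1)$-th smallest entry of row $j$ outside study $i$. With the convention $\lambda/0=\infty$, define
$$L_i(t)=\#\{j:b_{ji}\le t\},\qquad h_i(t)=\min\Big\{1,\frac{\lambda}{tL_i(t)}\Big\}\mathbf 1\{t<\lambda\}.$$
The function $h_i$ is non-increasing and does not depend on column $i$.

A rejected null row $j$ has at least $r$ entries below $\hat\gamma/k$. So it has a null entry $i$ for which $t=\max(p_{ji},b_{ji})<\hat\gamma/k$. Then $L_i(t)\le M(\hat\gamma)$, and self-consistency gives $1/|\mathcal R|\le h_i(t)$.

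Condition on the columns other than $i$. Since $p_{ji}$ is stochastically at least uniform, the conditional expectation of $h_i(\max(p_{ji},b_{ji}))$ is at most
$$b_{ji}\,h_i(b_{ji})+\int_{b_{ji}}^1h_i(u)\,du.$$
Summed over all rows, this is at most
$$\lambda\sum_j\frac1{L_i(b_{ji})}+\int_0^\lambda\min(m,\lambda/u)\,du\le2\lambda(1+\log m).$$
It remains to sum over the $n$ studies. ∎

**Proof of Theorem 4.1(ii).** Choose $v_1<\dots<v_{G+1}$ in the interval $[\tfrac23\alpha\log2,\ \alpha/2]$. For $b=1,\dots,G$, let block $b$ consist of $2^{b-1}$ identical null rows. Each has $r-2$ zeros, one entry $v_b/k$, and the entries $U_{b1},\dots,U_{bk}$. All the $U_{bi}$ are independent and uniform. Put $T_b=k\min_iU_{bi}$. The rows of block $b$ have $F=\min(v_b,T_b)$ and $S\le\max(v_b,T_b)$.

Suppose that $T_b<v_{b+1}$ for some $b$, and take the largest such $b$. At $\gamma=v_{b+1}$, no later block passes the filter. Hence $M(\gamma)\le2^b-1$, while $R(\gamma)\ge2^{b-1}$. Since $\gamma\le\alpha/2$, we get $\hat\gamma\ge\gamma$, and block $b$ is rejected. All rows are null, so
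$$\mathrm{FDR}\ge1-\prod_{b=1}^G(1-v_{b+1}/k)^k\ge1-e^{-\frac23\alpha G\log2}=1-(m+1)^{-2\alpha/3}.\qquad∎$$

## 7 Probabilistic lemmas

The first lemma refines, by the factor $1/d$, the conditional validity inequality $\mathbb P(S_j<\gamma)\le\gamma\,\mathbb P(F_j<\gamma)$ of Wang et al. (2022).

**Lemma 7.1.** *Let $N$ count the occurrences among $k$ independent events, each of probability at most $x$. Then, for $d\ge1$,*
$$\mathbb P(N\ge d)\le\frac{kx}{d}\,\mathbb P(N\ge d-1).$$

*Proof.* Let $\xi_i$ be the indicators of the events. Take expectations in $d\,\mathbf 1\{N\ge d\}\le\sum_i\xi_i\mathbf 1\{N-\xi_i\ge d-1\}$, using that $\xi_i$ is independent of $N-\xi_i$. ∎

**Lemma 7.2.** *Consider a null row with independent entries, and let $0<\gamma\le\alpha$.*

*(a) We have*
$$(1-\alpha)\,\mathbb P(S<\gamma)\le\gamma\,\mathbb P(F<\gamma,\ S\ge\alpha)+\tfrac12\gamma^2\,\mathbb P(F<\alpha\le S).$$
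*The last term can be omitted if $k=1$.*

*(b) If the non-null entries are regular, then*
$$(1-\alpha)\,\mathbb P(S<\gamma)\le(1+\alpha/2)^{r-1}\,\gamma\,\mathbb P(F<\gamma,\ S\ge\alpha).$$

*Proof.* Call an entry *small* if it is below $\gamma/k$, *large* if it is at least $\alpha/k$, and *medium* otherwise. Let $H$ be the set of non-null entries, so that $|H|\le r-1$.

Suppose that $S<\gamma$, so at least $r$ entries are small. Let $J_0$ be the set of entries of $H$ that are not large, and let $I\subset J_0$ be the medium ones. There are at least $(r-1-|J_0|)+(|I|+1)$ small null entries. We can therefore complete $J_0$ with small null entries to a set $J$ of size $r-1$, and still find a set $D$ of $|I|+1$ small null entries outside $J$. Thus $\{S<\gamma\}$ is covered by the events
$$\{J\setminus I\text{ small},\ I\text{ medium},\ D\text{ small},\ H\setminus J\text{ large}\},$$
where $|J|=r-1$, $I\subset J\cap H$, $D\cap(J\cup H)=\emptyset$ and $|D|=|I|+1$.

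Let $\pi(J,I)$ be the probability that $J\setminus I$ is small, $I$ is medium and all entries outside $J$ are large. There are $k$ entries outside $J$. The null ones among them are all large with probability at least $1-\alpha$. So each covering event has probability at most $(\gamma/k)^{|I|+1}\pi(J,I)/(1-\alpha)$. There are at most $\binom k{|I|+1}$ choices of $D$. Hence
$$(1-\alpha)\,\mathbb P(S<\gamma)\le\sum_{J,I}\frac{\gamma^{|I|+1}}{(|I|+1)!}\,\pi(J,I),\tag{8}$$
where only $I=\emptyset$ occurs if $k=1$.

The events defining the $\pi(J,I)$ are disjoint subsets of $\{F<\alpha\le S\}$. Those with $I=\emptyset$ partition $\{F<\gamma,\ S\ge\alpha\}$. This proves (a).

For (b), regularity gives $\pi(J,I)\le(\alpha/\gamma)^{|I|}\pi(J,\emptyset)$. Insert this in (8). Since $(h+1)!\ge2^h$,
$$\sum_h\binom{r-1}h\frac{\alpha^h}{(h+1)!}\le(1+\alpha/2)^{r-1},$$
which proves (b). ∎

The last lemma is a maximal version of the inverse binomial moment bound of Benjamini et al. (2006). Its proof is a classical exponential martingale argument, used for a similar purpose by Katsevich and Ramdas (2020).

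**Lemma 7.3.** *Let $Y_j$ be finitely many independent variables in $[0,\infty]$ with $\mathbb P(Y_j<\alpha)\le\alpha$. Put $N(\gamma)=\#\{j:Y_j<\gamma\}$ and $\Lambda(\gamma)=\mathbb EN(\gamma)$. Then*
$$\mathbb E\sup_{0\le\gamma\le\alpha}\frac{\Lambda(\gamma)}{1+N(\gamma)}\le\frac{\pi^2}6+\alpha.$$

*Proof.* By left-continuity and monotone convergence, it suffices to let $\gamma$ range over a finite set. Put $G_j(\gamma)=\mathbb P(Y_j<\gamma)$. We may assume that $N(\gamma)=\#\{j:U_j<G_j(\gamma)\}$ for independent uniform variables $U_j$. The variables $E_j=-\log(1-U_j)$ are standard exponential and satisfy $E_j\ge U_j$. Define
$$N'(\gamma)=\#\{j:E_j<G_j(\gamma)\},\qquad A(\gamma)=\sum_j\min(E_j,G_j(\gamma)).$$
Then $N'\le N$ and $A\ge\Lambda-\alpha N'$.

Let $\theta\in(0,1)$. The process
$$u\mapsto\theta^{\mathbf 1\{E_j<u\}}e^{(1-\theta)\min(E_j,u)}$$
has mean one, and it is a martingale by lack of memory. By independence, $Z(\gamma)=\theta^{N'(\gamma)}e^{(1-\theta)A(\gamma)}$ is a martingale in $\gamma$ with mean one.

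For $y>1$, let $\theta(y)\in(0,1)$ solve $y=-\log\theta/(1-\theta)$, and take $\theta=\theta(y)$. If $\Lambda>(y+\alpha)(1+N)$ at some $\gamma$, then $A\ge y(1+N')$ there, so $Z\ge1/\theta(y)$. By Doob's maximal inequality, this has probability at most $\theta(y)$. The expected supremum is therefore at most
$$\alpha+1+\int_1^\infty\theta(y)\,dy=\alpha+\int_0^1\frac{-\log\theta}{1-\theta}\,d\theta=\alpha+\frac{\pi^2}6.\qquad∎$$
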